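\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\title{A parity proof of the large corank bound for random sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hunter, Kwan, Sauermann and Sawhney proved that a uniformly random $n\times n$ sign matrix has corank at least $k$ with probability at most $\exp(-cnk)$, for all $1\le k\le n$. We give a short self-contained proof, in which a parity observation takes the place of Fourier analysis and sumset inequalities. The argument includes the case $k=1$, so it also reproves the theorem of Kahn, Koml\'os and Szemer\'edi.
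\end{abstract}

\maketitle

\section{Introduction}
This note gives an elementary proof of the following theorem of Hunter, Kwan, Sauermann and Sawhney~\cite{HKSS}.

\begin{theorem}\label{thm:main}
Let $M$ be drawn uniformly from $\{\pm1\}^{n\times n}$. Then for all integers $1\le k\le n$,
\[\PP[\rank(M)\le n-k]\le \exp(-cnk),\]
where $c>0$ is an absolute constant.
\end{theorem}

The proof uses only basic linear algebra and the inequality $2ab\le a^2+b^2$. It treats every $k$ in the same way, and it gives $c=1/2000$ once $n$ is large.

\subsection{History}
Koml\'os \cite{Kom67} showed that the singularity probability tends to zero, and Kahn, Koml\'os and Szemer\'edi \cite{KKS95} showed that it is exponentially small, which is the case $k=1$ of Theorem~\ref{thm:main}. Their bound was improved in \cite{TV06,TV07,BVW10}. Tikhomirov \cite{Tik20} then found the correct rate $(1/2+o(1))^n$, and a recent preprint of Hu, Song and Wu \cite{HSW} gives the asymptotic $(2+o(1))n^22^{-n}$. A different proof of exponential decay is due to Hunter, Kwan and Sauermann \cite{HKS}.

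For higher corank, the sharp exponential rate was obtained for fixed $k$ by Jain, Sah and Sawhney \cite{JSS22}, and for $k=o(\sqrt{\log n})$ by Song and Wang \cite{SW}. Rudelson \cite{Rud24} proved the bound $\exp(-cnk)$ for $k$ up to order $\sqrt n$, and the full range was reached in \cite{HKSS}. Polavarapu \cite{Pol} extended the theorem to independent entries with atoms bounded away from one, and Liang, Yu and Yu \cite{LYY} used his result to treat symmetric matrices.

The proofs in \cite{HKSS} and \cite{Pol} share their main step. It passes to Fourier level sets in a $k$-dimensional torus and applies a doubling inequality, which is derived from Raikov's theorem, compressions and the Brunn--Minkowski inequality. This step is carried out for large $k$, and both papers quote an exponential singularity bound for the remaining values.

\subsection{Proof ideas}
We keep the plan of \cite{HKSS}, which goes back to \cite{KKS95}. One shows that a subspace $V$ of codimension $k$ is more likely to contain a lazy vector (one with many zero coordinates) than a random sign vector, by a factor exponential in $k$. One then collects this factor a linear number of times by exchanging columns of $M$ for lazy vectors.

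Our contribution is a direct proof of the comparison. A vector with entries in $\{0,\pm1\}$ reduces modulo $2$ to the indicator of its support. If the vector lies in $V$, its support must therefore pass $k$ independent parity checks. For a lazy vector these checks supply a factor exponentially small in $k$, and they leave the random signs untouched. We combine this with two applications of a symmetrization inequality: one to make the sign vector lazy, and one to deal with the signs that remain after the parity checks.

The comparison obtained in this way holds for every $k\ge1$. If we exchange $99\%$ of the columns, rather than half of them as in \cite{HKSS}, then the gain beats the cost of choosing the columns even when $k=1$. Small coranks thus need no separate argument.

The other ingredients are known, and we reprove them for completeness. The exchange argument, including the option of exchanging most of the columns, comes from \cite{KKS95} and from Tao and Vu \cite{TV06,TV07}. Inequality \eqref{eq:odlyzko} is a form of Odlyzko's bound \cite{Odl88}. The symmetrization inequality (Lemma~\ref{lem:sym}) is a special case of \cite[Lemma~2.5]{LYY}, which is proved there with characteristic functions, following \cite{CJMS}. Reduction modulo $2$ has been used in singularity problems before, for instance by Ferber, Kwan and Sauermann \cite{FKS} to exclude sparse kernel vectors. To our knowledge it has not been used to prove a comparison inequality of this kind.

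\section{Reduction to a comparison inequality}
All subspaces below are linear subspaces of $\Q^n$. Let $X$ be uniform on $\{\pm1\}^n$. Let $Y$ be a random vector with independent coordinates, each equal to $0$ with probability $15/16$ and to each of $1$ and $-1$ with probability $1/32$. We write $\rho_V=\PP[X\in V]$.

\begin{proposition}\label{prop:compare}
Every subspace $V$ of codimension $k$ satisfies
\begin{align}
\PP[Y\in V]&\le (15/16)^k,\label{eq:odlyzko}\\
\PP[Y\in V]&\ge (5/4)^k\rho_V.\label{eq:compare}
\end{align}
\end{proposition}

\begin{remark}
Inequality \eqref{eq:compare} is the case of \cite[Proposition~2.1]{HKSS} used in that paper, with the same vector $Y$. Here the constant is explicit and $k$ need not be large.
\end{remark}

The proposition is proved in Section~\ref{sec:compare}. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_1,\dots,X_n$ be the columns of $M$, and let $U$ be their span. Call a subspace $V$ \emph{thin} if $\rho_V\le 8e^{-n/1600}$, and \emph{thick} otherwise. The following two bounds hold for all $1\le k\le n$.

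\begin{claim}\label{clm:thin}
The probability that $U$ is thin and has codimension $k$ is at most $(8ne^{-n/1600})^k$.
\end{claim}

\begin{claim}\label{clm:thick}
The probability that $U$ is thick and has codimension $k$ is at most $e^{-nk/20}$.
\end{claim}

Together they give $\PP[\rank(M)=n-k]\le\delta^k$, where $\delta=9ne^{-n/1600}$. For $n$ larger than an absolute constant we have $2\delta\le e^{-n/2000}<1$, and so
\[\PP[\rank(M)\le n-k]\le\sum_{j\ge k}\delta^j\le 2\delta^k\le e^{-nk/2000}.\]
Finitely many pairs $(n,k)$ remain. For each of them the probability is less than $1$, because the matrix with $1$ on and above the diagonal and $-1$ below it is invertible. Decreasing $c$ covers these pairs.
\end{proof}

Both claims follow from one exchange inequality. Let $Y_1,Y_2,\dots$ be independent copies of $Y$, independent of $M$. Let $\mathcal E_m(V)$ be the event that $Y_1,\dots,Y_m$ are linearly independent and lie in $V$. If $V$ has codimension $k$, and $m,d\ge0$ satisfy $m+d=n-k$, then
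\begin{equation}\label{eq:exchange}
\PP[\mathcal E_m(V)]\cdot\PP[U=V]\le\binom nd\,\rho_V^{\,k+m}\cdot\PP[\spn(Y_1,\dots,Y_m,X_1,\dots,X_d)=V].
\end{equation}
Indeed, the left side is the probability that $\mathcal E_m(V)$ holds and $U=V$. In that case some $d$ columns of $M$ extend $Y_1,\dots,Y_m$ to a basis of $V$, and the other $k+m$ columns lie in $V$. A union bound over the choice of the $d$ columns gives \eqref{eq:exchange}. Note that for fixed $m$ and $d$, the events on the right side are disjoint for distinct $V$, so their probabilities sum to at most $1$.

\begin{proof}[Proof of Claim~\ref{clm:thin}]
Take $m=0$ in \eqref{eq:exchange}, so that $\PP[\mathcal E_m(V)]=1$ and $\binom nd=\binom nk\le n^k$. Now sum over all thin $V$ of codimension $k$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:thick}]
Take $m=\lceil0.99n\rceil$, and let $V$ be a thick subspace of codimension $k$. For $1\le i\le m$, the span of $Y_1,\dots,Y_{i-1}$ has codimension at least $n/100$. By \eqref{eq:odlyzko}, the conditional probability that $Y_i$ falls in this span is at most $(15/16)^{n/100}\le e^{-n/1600}\le\rho_V/8$. Hence \eqref{eq:compare} gives
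\[\PP\big[Y_i\in V\setminus\spn(Y_1,\dots,Y_{i-1})\,\big|\,Y_1,\dots,Y_{i-1}\big]\ge\big((5/4)^k-1/8\big)\rho_V\ge(9/8)^k\rho_V.\]
Multiplying these bounds, we get $\PP[\mathcal E_m(V)]\ge(9/8)^{km}\rho_V^m>0$. In particular $m\le\dim V$, so $d=n-k-m$ satisfies $0\le d\le n/100$. We may therefore apply \eqref{eq:exchange}. Cancelling $\rho_V^m$ and using $\rho_V^k\le1$, we obtain
\[\PP[U=V]\le\binom nd(8/9)^{km}\cdot\PP[\spn(Y_1,\dots,Y_m,X_1,\dots,X_d)=V].\]
The sum of this over all thick $V$ of codimension $k$ is at most
\[\binom nd(8/9)^{km}\le(100e)^{n/100}(8/9)^{0.99nk}\le e^{0.06n-0.11nk}\le e^{-nk/20}.\qedhere\]
\end{proof}

\section{Proof of Proposition~\ref{prop:compare}}\label{sec:compare}
We need two lemmas. The first is the parity observation. Write $[n]=\{1,\dots,n\}$, and for a subspace $V$ let
\[\mathcal S(V)=\{\supp(y):y\in V\cap\{0,\pm1\}^n\}.\]

\begin{lemma}\label{lem:parity}
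If $V$ has codimension $k$, then there is a set $J\subseteq[n]$ of size $n-k$ such that the map $S\mapsto S\cap J$ is injective on $\mathcal S(V)$.
\end{lemma}

The second says that a sign vector can be made lazy at no cost. For a vector $x$ and a set $S\subseteq[n]$, let $x_S$ be the vector obtained from $x$ by setting the coordinates outside $S$ to zero. Let $R$ be a random subset of $[n]$, independent of $X$, that contains each element independently with probability $1/4$.

\begin{lemma}\label{lem:sym}
For every subspace $V$, every $S\subseteq[n]$ and every $t\in\Q^n$,
\[\PP[X_S+t\in V]\le\PP[X_{S\cap R}\in V].\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Take $J$ from Lemma~\ref{lem:parity}. Given $Y_J$, there is at most one pattern of zeros on the other $k$ coordinates that allows $Y\in V$. Any one pattern has probability at most $(15/16)^k$, which proves \eqref{eq:odlyzko}.

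For \eqref{eq:compare}, we first apply Lemma~\ref{lem:sym} to the set $[n]$. Since $X_S$ has support exactly $S$, this gives
\begin{equation}\label{eq:supports}
\rho_V\le\PP[X_R\in V]=\sum_{S\in\mathcal S(V)}\PP[R=S]\cdot\PP[X_S\in V].
\end{equation}
Let $R'$ be a copy of $R$, independent of $X$ and $R$. For every $S$ we have
\[\PP[R=S]\le(3/4)^k\,\PP[R\cap J=S\cap J]\qquad\text{and}\qquad\PP[X_S\in V]\le\PP[X_{S\cap J\cap R'}\in V].\]
The first bound holds because each of the $k$ elements outside $J$ contributes a factor $1/4$ or $3/4$. The second follows by conditioning on $t=X_{S\setminus J}$ and applying Lemma~\ref{lem:sym} to the set $S\cap J$. By the choice of $J$, no set $T=S\cap J$ occurs twice in the sum \eqref{eq:supports}. Therefore
\[\rho_V\le(3/4)^k\sum_{T\subseteq J}\PP[R\cap J=T]\cdot\PP[X_{T\cap R'}\in V]=(3/4)^k\,\PP[X_{J\cap R\cap R'}\in V]=(3/4)^k\,\PP[Y_J\in V],\]
where the last step uses that $X_{R\cap R'}$ has the same distribution as $Y$. Finally, $Y$ vanishes outside $J$ with probability $(15/16)^k$, independently of $Y_J$. So
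\[\PP[Y\in V]\ge(15/16)^k\,\PP[Y_J\in V]\ge(15/16)^k(4/3)^k\rho_V=(5/4)^k\rho_V.\qedhere\]
\end{proof}

We prove Lemma~\ref{lem:sym} now, and Lemma~\ref{lem:parity} in Section~\ref{sec:parity}.

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
Let $X'$ be an independent copy of $X$. For $T\subseteq S$ put
\[q(T)=\PP[(X-X')_T\in V]=\sum_{z\in\Q^n/V}\PP[X_T\in z]^2,\]
where the sum runs over the cosets of $V$. Since $X_T$ and $X_{S\setminus T}$ are independent, the inequality $2ab\le a^2+b^2$ gives
\[\PP[X_S+t\in V]=\sum_{z\in\Q^n/V}\PP[X_T\in z]\cdot\PP[X_{S\setminus T}\in-t-z]\le\frac{q(T)+q(S\setminus T)}2.\]
Now let $T$ be a uniformly random subset of $S$, independent of $X$ and $X'$. Then $S\setminus T$ is also uniform, so the right side has average $\PP[(X-X')_T\in V]$. The vector $\frac12(X-X')_T$ vanishes outside $S$. Its coordinates in $S$ are independent, and they take the values $1,-1,0$ with probabilities $1/8,1/8,3/4$. It thus has the same distribution as $X_{S\cap R}$, and it lies in $V$ exactly when $(X-X')_T$ does.
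\end{proof}

\section{Proof of Lemma~\ref{lem:parity}}\label{sec:parity}
\begin{proof}
Let $C\subseteq\F_2^n$ be the reduction of $V\cap\Z^n$ modulo $2$, which is a vector space over $\F_2$. Integer vectors that are linearly independent modulo $2$ are also linearly independent over $\Q$, since the matrix they form has an odd, and hence nonzero, maximal minor. It follows that $\dim C\le\dim V=n-k$. By row reduction, there is a set of $\dim C$ coordinates whose values determine a vector of $C$. Enlarge this set to a set $J$ of size $n-k$.

A vector $y\in V\cap\{0,\pm1\}^n$ reduces modulo $2$ to the indicator vector of $\supp(y)$. So the indicator vector of each $S\in\mathcal S(V)$ belongs to $C$, and is determined by $S\cap J$.
\end{proof}

\end{document}
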